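\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\len}{\operatorname{len}}

\title{Decremental Single-Source Reachability and Strongly Connected Components in $O(m\log^3 n)$ Total Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henzinger, Krinninger, and Nanongkai [ICALP 2015] showed how to maintain the nodes reachable from a source in a directed graph with $n$ nodes and $m$ edges under edge deletions in total time $O(mn^{0.9+o(1)})$. Later work brought this down to $O(m\log^4 n)$ in expectation [Bernstein, Probst, and Wulff-Nilsen, STOC 2019]. We give an algorithm with total update time $O(m\log^3 n)$ and constant query time, both for this problem and for maintaining strongly connected components. Like its predecessor, it uses shortest paths trees of depth up to $\Theta(\log^2 n)$. The gain comes from arranging that, in an amortized sense, a node moves down only $O(\log n)$ layers in each tree. The algorithm never gives a wrong answer, and its time bound holds in expectation and with high probability.
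\end{abstract}

\section{Introduction}

This paper is about reachability in a directed graph $G$, initially with $n$ nodes and $m$ edges, whose edges are deleted one at a time. In the \emph{decremental single-source reachability} problem there is a fixed source $s$, and a query asks whether $s$ can currently reach a given node. In the \emph{decremental strongly connected components} problem a query asks whether two given nodes can currently reach each other. We require constant query time and measure the \emph{total update time}, which includes the initialization and all deletions.

\paragraph*{Related Work.}
The tree of Even and Shiloach~\cite{ES81,HK95}, or \emph{ES-tree}, solves single-source reachability in total time $O(mn)$. For acyclic graphs Italiano~\cite{Ita88} achieved $O(m)$. Strongly connected components were maintained in time $O(mn)$ by Roditty and Zwick~\cite{RZ08}, who root their trees at random nodes, and deterministically by \L\k{a}cki~\cite{Lac13}.

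Henzinger, Krinninger, and Nanongkai~\cite{HKN14,HKN15} were the first to beat $O(mn)$ in general graphs. The main theorem of~\cite{HKN15} gives expected time $(m^{2/3}n^{4/3}+m^{3/7}n^{12/7})\,n^{o(1)}$ for both problems, and together with their other algorithms it yields $O(mn^{0.9+o(1)})$ for all densities. Chechik et al.~\cite{CHILP16} combined random roots with small separators and obtained $\tilde O(m\sqrt n)$. Bernstein, Probst, and Wulff-Nilsen~\cite{BPW19} then used a hierarchy of such separators to reach expected time $O(m\log^4 n)$. To our knowledge this has remained the best bound for either problem.

Deterministic algorithms are slower. After the $mn^{2/3+o(1)}$ bound of Bernstein, Probst Gutenberg, and Saranurak~\cite{BPS20}, van den Brand et al.~\cite{BCK24} obtained time $m\cdot e^{O((\log m)^{5/6}\log\log m)}$ with an interior point method. For planar graphs, $O(n\log^2 n\log\log n)$ is known~\cite{IKLS17}.

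\paragraph*{Our Results.}
We solve both problems in total update time $O(m\log^3 n)$ (Theorem~\ref{thm:main}). This improves on~\cite{BPW19} by a factor of $\log n$ at every density. The answers are always correct, and the time bound holds with high probability as well as in expectation. The adversary may choose its deletions after seeing earlier answers, but it may not inspect the random choices of the algorithm. The proofs are self-contained.

We do not reach the statements one would most like to have, namely a linear bound or a deterministic near-linear bound. Our algorithm relies on randomness both to choose its roots and to find its cuts.

\paragraph*{Techniques.}
We keep the hierarchy of~\cite{BPW19}. Each of its $O(\log n)$ levels receives a set of marked edges that, after some contractions, meets every cycle. It returns such a set of half the size. Marked edges have length $1$, and the other edges have length $0$. A level splits the graph into clusters and certifies each cluster by two ES-trees with a random root, which we call the center. When distances grow too large, it cuts off a piece with few boundary edges.

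A node can be in the smaller piece $\log n$ times, so the cuts need sparsity $1/h$ with $h=\Theta(\log n)$. Ball growing~\cite{Awe85} is only sure to find such a cut within radius $\Theta(h\log n)$. In~\cite{BPW19} a node takes part in $O(\log n)$ trees per level in expectation and is charged the full depth $\Theta(\log^2 n)$ in each of them.

One could try to use shallower trees. However, the best known directed low-diameter decompositions~\cite{Sey95,BFHL25,Li25} lose a factor of $\log n\log\log n$ even in static graphs. Instead we keep the deep trees and bound how far the nodes \emph{move} in them. This takes three ingredients.

(1) We define the \emph{density} of a node $v$ as the maximum over $k$ of $2^{-k}$ times the weight of the ball of radius $kh$ around $v$. The density does not grow when edges are deleted or the cluster shrinks, and it can halve only $O(\log n)$ times. We choose the radius of a tree from the density of its center. Then the average node is at most $O(h)$ layers short of this radius from the start, however large the radius is.

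(2) Some nodes will move beyond the radius. We let them continue and cut them off as soon as one of the layers of the tree is sparse. Until then, their weight decreases geometrically with their depth. So a node that goes $xh$ layers too far is typically in a piece that is about $2^x$ times lighter than its cluster, and this pays for the movement.

(3) A center is given up when too much weight lies beyond its radius. Since the center is random, with probability $1/2$ half of the nodes would have failed by then as well. We show that each of these nodes has either lost half of its density or has a light ball with sparse boundary. A randomized search cuts off such balls, at a cost of $O(\log n)$ per unit of weight. In expectation a constant fraction of the weight makes progress in one of the two ways.

Several of our tools have earlier sources. Random roots and the argument by symmetry come from~\cite{RZ08,CHILP16}. ES-trees whose zero-length edges form an acyclic graph come from~\cite{Ita88,BPW19}. Measuring distances in a graph larger than the current cluster is the weak-diameter viewpoint used in~\cite{BPW20}. The density is a deterministic relative of the exponentially shifted distances of Miller, Peng, and Xu~\cite{MPX13}, which Forster and Goranci~\cite{FG19} maintained in undirected graphs. Searches with heavy-tailed random budgets appear in the sublinear algorithm of Chazelle, Rubinfeld, and Trevisan~\cite{CRT05}.

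\paragraph*{Outline.}
Section~\ref{sec:prelim} fixes notation and defines the objects that are passed from level to level. Section~\ref{sec:halving} constructs one level and contains the new ideas. Section~\ref{sec:hierarchy} stacks the levels and derives the theorem.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be the initial graph, and let $G_t=(V,E_t)$ be the graph at \emph{time} $t\in\{0,\dots,T\}$, that is, after $t$ deletions. We assume that $G$ has no loops, parallel edges, or isolated nodes. Hence $n=O(m)$ and $\log m=O(\log n)$. We write $\deg(v)\ge1$ for the number of edges entering or leaving $v$ in the \emph{initial} graph, and $E_t(A,B)=E_t\cap(A\times B)$. For a function $w$ on the nodes, $w(A)=\sum_{v\in A}w(v)$. Logarithms are to base $2$. We work on a word RAM with $\Theta(\log n)$-bit words that can draw a uniform random integer from a polynomial range in constant time.

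\begin{definition}
A \emph{decomposition} of $G_t$ is a partition $\cP$ of $V$ into \emph{blocks}, together with a set $F\subseteq E$ of \emph{marked} edges, with the following properties.
\begin{itemize}
\item[(D1)] Each block is contained in a strongly connected component of $G_t$.
\item[(D2)] If the marked edges are removed from $G_t$, each block is contracted, and loops are dropped, then the resulting graph is acyclic.
\end{itemize}
A \emph{decremental decomposition} consists of a decomposition $(\cP_t,F_t)$ of $G_t$ for every $t$, where $\cP_{t+1}$ refines $\cP_t$ and $F_t\subseteq F_{t+1}$. Its \emph{size} is $|F_T|$.
\end{definition}

An edge that is deleted after being marked still counts toward the size. A decremental decomposition is \emph{reported} by giving $(\cP_0,F_0)$ explicitly and then, for each time, the newly marked edges and a sequence of splits. A split divides one block in two and is specified by listing the part $A$ with the smaller value of $\deg(A)$.

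A decremental decomposition defines distances as follows. Let $H_t$ be $G_t$ with $\len(e)=1$ for $e\in F_t$ and $\len(e)=0$ otherwise, plus an \emph{auxiliary} edge of length $0$ for each ordered pair of nodes in a common block. Auxiliary edges are never stored, because our searches contract the blocks. For a union of blocks $X$, let $d_{t,X}$ denote distances in the induced subgraph $H_t[X]$. For $v\in X$ define the balls
\[
B^+_{t,X}(v,i)=\{u\in X: d_{t,X}(v,u)\le i\},\qquad
B^-_{t,X}(v,i)=\{u\in X: d_{t,X}(u,v)\le i\}.
\]
Over time, edges of both kinds only disappear or become longer. Therefore, for each direction $\sigma\in\{+,-\}$,
\begin{equation}\label{eq:mono}
B^\sigma_{t',X'}(v,i)\subseteq B^\sigma_{t,X}(v,i)
\qquad\text{whenever } t'\ge t \text{ and } v\in X'\subseteq X.
\end{equation}

We use the following standard form of the exponential moment bound.

\begin{lemma}\label{lem:conc}
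Let $\cF_0\subseteq\cF_1\subseteq\cdots$ be a filtration, and let $0\le Z_j\le M_j\le N$, where $M_j$ is $\cF_{j-1}$-measurable and $Z_j$ is $\cF_j$-measurable. Suppose that $\Ex[Z_j\mid\cF_{j-1}]\ge cM_j$ for some $c>0$ and that always $\sum_j Z_j\le\Gamma$. Then for all $x\ge0$,
\[
\Pr\Bigl[\sum\nolimits_j M_j>2(\Gamma+xN)/c\Bigr]\le e^{-x}.
\]
\end{lemma}

\begin{proof}
Since $e^{-y}\le1-y/2$ on $[0,1]$, we have $\Ex[e^{-Z_j/N}\mid\cF_{j-1}]\le e^{-cM_j/(2N)}$. By induction, $\exp(\sum_{j\le k}(cM_j/2-Z_j)/N)$ has expectation at most $1$ for every $k$. Monotone convergence gives $\Ex[\exp(c\sum_jM_j/(2N))]\le e^{\Gamma/N}$. Now apply Markov's inequality.
\end{proof}

\section{Halving the Number of Marked Edges}\label{sec:halving}

This section presents the data structure for a single level. It reads one decremental decomposition and writes another with half the bound on its size.

\begin{proposition}\label{prop:halving}
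There is a randomized data structure that is given an integer $W\ge1$ and a decremental decomposition of size at most $m/W$, reported online, and that reports online a decremental decomposition of size at most $m/(2W)$. For every fixed input and every $x\ge0$, its total time is $O(m\log n\,(\log n+x))$ with probability at least $1-e^{-x}$.
\end{proposition}

The words \emph{block} and \emph{marked}, the sets $F_t$, and all distances refer to the input. The blocks of the output are called \emph{clusters}, and the set of its marked edges is $F'$. We set
\[
\lambda=\lceil\log(4m)\rceil,\qquad h=180\lambda,
\]
and we will use that $(1+1/h)^h\ge2$.

\subsection{Algorithm Description}

\paragraph{Weights and Densities.}
The \emph{true weight} of a node $v$ at time $t$ is
\[
\mu_t(v)=\deg(v)+W\cdot|\{e\in F_t: e\text{ is incident to }v\}|.
\]
It never decreases, and $\mu_t(V)\le4m$. Each node also has a \emph{stored weight} $\nu(v)$. Initially $\nu=\mu_0$. The only way it changes is by a \emph{refresh} of a cluster, which sets $\nu(v)=\mu_t(v)$ for all its nodes. Thus $\deg(v)\le\nu(v)\le\mu_t(v)$ at all times.

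For a union of blocks $X$, a node $v\in X$, and a direction $\sigma$, define the \emph{density}
\[
\beta^\sigma_{t,X}(v)=\max_{k\in\{0,1,2,\dots\}}\;2^{-k}\,\nu\bigl(B^\sigma_{t,X}(v,kh)\bigr).
\]
We have $1\le\beta^\sigma_{t,X}(v)\le\nu(X)$. By~\eqref{eq:mono}, for fixed $\nu$ the density does not increase when $t$ grows or $X$ shrinks.

\paragraph{Phases.}
At first $V$ is the only cluster and $F'$ is empty. Every cluster is a union of blocks and is managed by one \emph{phase}. A phase for a cluster $U$ that starts at time $t_0$ first refreshes $U$ if $\mu_{t_0}(U)>2\nu(U)$. It then makes a private copy of $\nu$ on $U$. In statements about a phase, $\nu$ always means this copy. The \emph{weight of the phase} is $M=\nu(U)$.

For $v\in U$, let $K^\sigma(v)$ be the least integer $K$ with $2^K\beta^\sigma_{t_0,U}(v)\ge4M$. Then $K^\sigma(v)\ge 2$ and
\begin{equation}\label{eq:K}
4M\le2^{K^\sigma(v)}\beta^\sigma_{t_0,U}(v)<8M.
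\end{equation}
We call $v$ \emph{central at time $t\ge t_0$} if
\[
\nu\bigl(B^\sigma_{t,U}(v,hK^\sigma(v))\bigr)\ge\tfrac34M\qquad\text{for both }\sigma\in\{+,-\}.
\]
By~\eqref{eq:mono}, a node that stops being central never becomes central again. The phase picks a \emph{center} $r\in U$ with probability $\nu(r)/M$ and computes its two \emph{radii} $R^\sigma=hK^\sigma(r)$. For the other nodes, $K^\sigma$ is needed only in the analysis.

During the phase, pieces of the cluster are cut off, and $X\subseteq U$ denotes what remains. To \emph{cut off} a union of blocks $Y\subseteq X$, we add to $F'$ either all of $E_t(Y,X\setminus Y)$ or all of $E_t(X\setminus Y,Y)$, as specified below. We then replace $X$ by $X\setminus Y$, and $Y$ becomes a cluster with a new phase. When a phase ends, a new phase starts for $X$ unless $X$ is empty. A phase keeps following all of $H_t[U]$ until it ends, including the nodes it has cut off.

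\paragraph{Labels.}
A phase maintains one ES-tree for each direction. We describe the tree for $\sigma=+$ and write $R$ for $R^+$. The other tree is the same with all edges reversed and with $R^-$ in place of $R^+$.

Each block in $U$ has an integer label $\ell$, shared by its nodes. At the start,
\[
\ell(v)=\min\{d_{t_0,U}(r,v),\,R+1\}.
\]
When a block splits, both parts keep its label. A block, and each of its nodes, is \emph{active} if it lies in $X$ or its label is at most $R$. An edge $(u,v)\in E_t(U,U)$ between different blocks is \emph{tight} if $u$ is active and $\ell(v)=\ell(u)+\len(u,v)$. A block is \emph{unsupported} if it is active, does not contain $r$, and has no incoming tight edge. To \emph{raise} a block is to add $1$ to its label.

For $i\ge R$ let
\[
Y_i=\{v\in X:\ell(v)\ge i\},\qquad a_i=\mu_t(Y_i).
\]
A \emph{tail cut is available} at an index $i>R$ if $a_i>0$ and $a_{i-1}\le(1+1/h)\,a_i$. Performing it means cutting off $Y_i$ and adding $E_t(X\setminus Y_i,Y_i)$ to $F'$.

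\paragraph{Main Loop.}
At each time $t$, all changes of the input are first applied to all running phases whose set $U$ they affect. Each affected phase, and each newly started phase, then repeatedly executes the first of the following rules that applies.
\begin{enumerate}
\item If $\mu_t(X)>2M$, end the phase.
\item If $\nu(\{v\in U:\ell(v)\le R\})<\frac34M$ in one of the two trees, run the probes described below and end the phase.
\item If a tail cut is available in one of the trees, perform it.
\item If a block is unsupported in one of the trees, raise it in that tree.
\item Wait for the next change of the input.
\end{enumerate}
When all running phases are waiting, the output for time $t$ is complete.

\paragraph{Probes.}
A ball $Y=B^+_{t,X}(v,i)$ is \emph{sparse} if
\[
W\cdot|E_t(Y,X\setminus Y)|\le\mu_t(Y)/h.
\]
For a ball $B^-_{t,X}(v,i)$ we use $E_t(X\setminus Y,Y)$ instead. Balls of large enough radius are sparse, since this edge set is then empty. A \emph{probe} with parameters $(v,\sigma,b)$ does nothing if $v\notin X$. Otherwise let $Y$ be the sparse ball $B^\sigma_{t,X}(v,i)$ with the least $i$. If $\nu(Y)\le\min\{b,\frac34M\}$, the probe cuts off $Y$ and adds the edge set just mentioned to $F'$. If not, it does nothing. The case $Y=X$ is allowed.

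In Rule~2 we draw $M$ triples $(v,\sigma,b)$, with all choices independent. The node $v\in U$ is chosen with probability $\nu(v)/M$, the direction $\sigma$ is uniform, and the \emph{budget} is $b=\lfloor M/z\rfloor$ for a uniform $z\in\{1,\dots,M\}$. If the budgets sum to more than $40M\lceil\log(2M)\rceil$, we skip the probes. Otherwise we run them one after another, each on the current set $X$.

\subsection{Correctness}

Fix the input. The entire course of a phase, up to its end or up to time $T$, is determined by the data it starts with and by its own random choices. In particular, it does not depend on the phases that it creates. The phases thus form a tree under creation, and all sums over phases below range over this tree. Until Lemma~\ref{lem:total} shows that the tree is finite with probability $1$, they are to be read as series with nonnegative terms.

We state facts about labels for $\sigma=+$ only. The other direction is symmetric.

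\begin{lemma}\label{lem:labels}
During a phase the following hold.
\begin{itemize}
\item[(a)] Every edge $(u,v)$ of $H_t[U]$ with $u$ active satisfies $\ell(v)\le\ell(u)+\len(u,v)$.
\item[(b)] Every node of $B^+_{t,U}(r,R)$ has label at most $R$.
\item[(c)] If no block is unsupported, then $d_{t,U}(r,v)\le\ell(v)$ for every active node $v$.
\end{itemize}
In particular, Rule~2 is executed at time $t$ only if $r$ is not central at time $t$.
\end{lemma}

\begin{proof}
Claim (a) holds for the initial labels. Deleting or marking an edge and splitting a block preserve it, and an inactive node never becomes active. Suppose that a block is raised. Its incoming edges from other active blocks were not tight, so by integrality they still satisfy (a). Its internal and outgoing edges satisfy (a) as well.

For (b), follow a path of length at most $R$ that starts at $r$. We have $\ell(r)=0$. By (a) and induction, the label of each node on the path is at most the length of the path up to that node. In particular each of these nodes is active, so the induction continues.

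For (c), start at the block of $v$ and follow tight edges backwards. We visit only active blocks, and we can continue until we reach the block of $r$. No block repeats, because a cycle of tight edges has length $0$ and would contradict (D2). Together with auxiliary edges, this gives a path of length $\ell(v)$ from $r$ to $v$.

The last claim follows from (b).
\end{proof}

\begin{lemma}\label{lem:cuts}
If a phase of weight $M$ cuts off $Y$ at time $t$, then $\nu(Y)\le\frac34M$, and at most $\mu_t(Y)/(hW)$ edges are added to $F'$.
\end{lemma}

\begin{proof}
For probes this holds by definition. Consider a tail cut at index $i>R$. Rule~2 does not apply, so $\nu(Y_i)\le M/4$. Let $(u,v)\in E_t(X\setminus Y_i,Y_i)$. The node $u$ is active and $\ell(u)<i\le\ell(v)$. By Lemma~\ref{lem:labels}(a), the edge is marked and $\ell(u)=i-1$. It therefore contributes $W$ to $\mu_t(Y_{i-1}\setminus Y_i)=a_{i-1}-a_i$, which is at most $a_i/h$.
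\end{proof}

\begin{lemma}\label{lem:decomp}
The clusters and the set $F'$ form a decremental decomposition.
\end{lemma}

\begin{proof}
Clusters are only split, and $F'$ only grows. For (D1), consider a waiting phase. All nodes of $X$ are active in both trees. By Lemma~\ref{lem:labels}(c), each of them reaches $r$ and is reached from $r$ in $H_t$. By (D1) for the input, auxiliary edges can be replaced by paths of $G_t$. So $X$ lies in one strongly connected component of $G_t$.

For (D2), we show that the clusters can be ordered so that every edge from a later cluster to an earlier one is in $F'$. This is trivial at the beginning. When $Y$ is cut off, all edges in one of the two directions between $Y$ and $X\setminus Y$ are added to $F'$. We put the two sets in the place of $X$, in the order that makes these the backward edges.
\end{proof}

To bound $|F'|$ we use a potential, which will also drive the running time analysis. A \emph{handover} is the passing of a set $Y$ from a phase to a new phase. So $Y$ is either cut off or is the remainder of a phase that ends. If this happens at time $t$, and $U,t_0,M,\nu$ belong to the old phase, we define
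\[
\Delta(Y)=\sum_{v\in Y}\mu_t(v)\left(\log\frac{M}{\nu(Y)}
+\sum_{\sigma\in\{+,-\}}\log\frac{\beta^\sigma_{t_0,U}(v)}{\beta^\sigma_{t,Y}(v)}\right).
\]
Each of the logarithms is nonnegative.

\begin{lemma}\label{lem:potential}
The sum of $\Delta(Y)$ over all handovers is at most $36\lambda m$.
\end{lemma}

\begin{proof}
Follow a node $v$ through the successive phases that manage it. Its potential is $\mu_t(v)\varphi(v)$, where
\[
\varphi(v)=\log M+\log\beta^+_{t_0,U}(v)+\log\beta^-_{t_0,U}(v)\in[0,3\lambda]
\]
is evaluated for its current phase. We regard a handover and the refresh that may follow it as two separate steps. The handover of $Y$ then lowers the sum of the potentials by exactly $\Delta(Y)$.

The initial potentials and the increases caused by the growth of $\mu_t$ add up to at most $3\lambda\mu_T(V)\le12\lambda m$. A refresh of $Y$ raises the potentials by at most $3\lambda\mu_t(Y)$. It happens only if $\mu_t(Y)>2\nu(Y)$, so this is at most $6\lambda$ times the increase in $\nu(Y)$. The stored weights increase by at most $4m$ overall, and hence refreshes contribute at most $24\lambda m$. Potentials are nonnegative, which gives the claim.
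\end{proof}

\begin{lemma}\label{lem:size}
At all times, $|F'|\le m/(2W)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cuts}, a set $Y$ that is cut off at time $t$ has $\Delta(Y)\ge\mu_t(Y)\log\frac43\ge\frac25\mu_t(Y)$. By Lemma~\ref{lem:potential}, the true weights of these sets sum to at most $90\lambda m$. Lemma~\ref{lem:cuts} now gives $|F'|\le90\lambda m/(hW)=m/(2W)$.
\end{proof}

\subsection{Running Time Analysis}

We first bound the movement of the labels in one phase. We then bound the total weight of all phases, and finally account for the remaining operations.

\paragraph{Movement of the Labels.}
The tail cuts keep the weight beyond the radius geometrically decreasing.

\begin{lemma}\label{lem:tail}
Throughout a phase, $\nu(Y_{R+1+j})\le2M\cdot2^{-j/h}$ for every integer $j\ge0$. In particular, all labels are $O(h\log(2M))$.
\end{lemma}

\begin{proof}
Initially no label exceeds $R+1$, so the bound holds. Its left-hand side can grow only by a raise. Just before a raise, Rules~1 and~3 do not apply. Hence $a_R\le2M$ and $a_i\le a_{i-1}/(1+1/h)$ for all $i>R$, which gives
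\[
\nu(Y_{R+j})\le a_{R+j}\le2M\cdot2^{-j/h}.
\]
A node that is in $Y_{R+1+j}$ after the raise was in $Y_{R+j}$ before it. This proves the first claim.

For the second, note that $R=O(h\log(2M))$ by~\eqref{eq:K}, that every node has weight at least $1$, and that only nodes of $X$ are raised beyond $R+1$.
\end{proof}

Define the \emph{cost} of raising a block $A$ to be $\deg(A)$.

\begin{lemma}\label{lem:raises}
The raises in a phase of weight $M$ have total cost $O\bigl(hM+h\sum_Y\Delta(Y)\bigr)$, where $Y$ ranges over the sets cut off by the phase.
\end{lemma}

\begin{proof}
Consider the tree for $\sigma=+$, and let $K=K^+(r)$, so that $R=Kh$. A node can be raised from label $i\le R$ only once, and only if its initial label was at most $i$. By the definition of the density and by~\eqref{eq:K}, these raises cost at most
\[
\sum_{i=0}^{R}\nu\bigl(B^+_{t_0,U}(r,i)\bigr)
\le M+h\sum_{k=1}^{K}\nu\bigl(B^+_{t_0,U}(r,kh)\bigr)
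\le M+h\,2^{K+1}\beta^+_{t_0,U}(r)\le M+16hM.
\]

A node is raised from a label above $R$ only while it is in $X$. The sets that are cut off and the final set $X$ partition $U$. Let $Y$ be a nonempty part of this partition, and consider the last moment of the phase at which $Y\subseteq X$. By Lemma~\ref{lem:tail}, the raises of nodes of $Y$ from labels above $R$ cost at most
\[
\sum_{j\ge1}\nu(Y\cap Y_{R+1+j})
\le\sum_{j\ge1}\min\bigl\{\nu(Y),\,2M\cdot2^{-j/h}\bigr\}
=O\!\left(h\,\nu(Y)\Bigl(1+\log\frac{M}{\nu(Y)}\Bigr)\right).
\]
If $Y$ is cut off, this is $O(h\nu(Y)+h\Delta(Y))$. If $Y$ is the final set $X$, it is $O(hM)$. Summing over the parts completes the proof.
\end{proof}

\paragraph{Total Weight of the Phases.}
Suppose that a phase executes Rule~2 at time $t$. At any moment of the probing, call a node $v\in U$ \emph{settled} if $v\notin X$, or if $v\in X$ and
\[
\beta^\sigma_{t,X}(v)\le\tfrac12\beta^\sigma_{t_0,U}(v)\qquad\text{for some }\sigma.
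\]
A settled node stays settled, because $X$ only shrinks. The next lemma is the reason for our choice of the radii.

\begin{lemma}\label{lem:dichotomy}
At any moment of the probing, let $v$ be a node that is neither settled nor central at time $t$. Then for some $\sigma$ there is a sparse ball $B^\sigma_{t,X}(v,i)$ of stored weight less than $\frac34M$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a direction in which $v$ violates the condition for being central, say $\sigma=+$. Write $K=K^+(v)$ and $B_i=B^+_{t,X}(v,i)$. By~\eqref{eq:mono}, $\nu(B_i)<\frac34M$ for all $i\le Kh$. Assume that none of these balls is sparse.

Every edge of $E_t(B_i,X\setminus B_i)$ is marked and ends in $B_{i+1}\setminus B_i$. So for $i<Kh$,
\[
\mu_t(B_{i+1})\ge\mu_t(B_i)+W\cdot|E_t(B_i,X\setminus B_i)|>(1+1/h)\,\mu_t(B_i).
\]
Rule~1 did not apply, so $\mu_t(X)\le2M$. It follows that $\nu(B_{kh})\le\mu_t(B_{kh})\le2^{k-K}\cdot2M$ for $k\le K$. The bound $\nu(B_{kh})\le2^{k-K}\cdot2M$ is trivial for $k>K$. With~\eqref{eq:K} we get
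\[
\beta^+_{t,X}(v)\le2M\cdot2^{-K}\le\tfrac12\beta^+_{t_0,U}(v).
\]
Thus $v$ is settled, a contradiction.
\end{proof}

If a phase ends by Rule~2, we define its \emph{gain} $Z$ as the stored weight of the nodes that are settled at its end. If it ends by Rule~1, or is still running after time $T$, its gain is $Z=M$. In all cases $0\le Z\le M$.

\begin{lemma}\label{lem:gain}
Conditioned on the data that a phase starts with, $\Ex[Z]\ge M/80$.
\end{lemma}

\begin{proof}
For $v\in U$, let $\tau(v)\in\{t_0,\dots,T,\infty\}$ be the first time at which $v$ is not central. These times are defined in $H_t[U]$, so they depend neither on the center nor on the cuts of the phase. Let $t^*$ be the least element of $\{t_0,\dots,T,\infty\}$ with $\nu(\{v:\tau(v)\le t^*\})\ge M/2$. With probability at least $1/2$ we have $\tau(r)\ge t^*$. We fix such a center and show that $\Ex[Z]\ge M/40$.

The center determines the phase up to the probes. If Rule~2 is never executed, then $Z=M$. Otherwise it is executed at a time $t\ge\tau(r)\ge t^*$, by Lemma~\ref{lem:labels}. The nodes that are not central at time $t$ then have weight at least $M/2$.

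Suppose for now that the probes are never skipped, and let $\tilde Z$ be the resulting gain. Consider a probe before which the settled nodes have weight less than $M/4$. With probability at least $1/4$, its node $v$ is neither settled nor central. With further probability at least $1/2$, its direction is one given by Lemma~\ref{lem:dichotomy}. The smallest sparse ball in that direction has some weight $w\le\frac34M$, and
\[
\Pr[b\ge w]=\frac{\lfloor M/w\rfloor}{M}\ge\frac1{2w}.
\]
If $b\ge w$, the probe cuts off weight $w$. Hence the expected weight that it cuts off is at least $\frac14\cdot\frac12\cdot\frac12=\frac1{16}$.

Let $p=\Pr[\tilde Z<M/4]$. Settled nodes stay settled, so each of the $M$ probes is in the situation above with probability at least $p$. All nodes that are cut off are settled. Therefore
\[
\Ex[\tilde Z]\ge\max\{pM/16,\;(1-p)M/4\}\ge M/20.
\]
Finally, $\Ex[b]\le\sum_{z=1}^M1/z\le\log(2M)$. By Markov's inequality the probes are skipped with probability at most $1/40$. Thus $\Ex[Z]\ge\Ex[\tilde Z]-M/40\ge M/40$.
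\end{proof}

\begin{lemma}\label{lem:total}
For every $x\ge0$, the weights of all phases sum to $O(m(\lambda+x))$ with probability at least $1-e^{-x}$.
\end{lemma}

\begin{proof}
We first show that the gains always sum to at most $100\lambda m$. There are three kinds of phases.
\begin{itemize}
\item If a phase ends by Rule~1, then $\mu_t(X)>2M\ge2\nu(X)$. The next phase refreshes $X$ and increases $\nu(X)$ by more than $M$. These phases have total gain at most $4m$.
\item Consider a phase that is still running after time $T$. Rule~2 does not apply, so nodes of total weight at least $M/2$ are within the radius in both trees. Labels never decrease, so no tail cut has removed any of these nodes, and $\nu(X)\ge M/2$. The sets $X$ of these phases are disjoint. Their total gain is therefore at most $8m$.
\item Consider a phase that ends by Rule~2, and a node $v$ that is settled at its end. Either $v$ was cut off, or it is handed over with the remainder and one of its densities has halved. In both cases it contributes at least $\frac25\nu(v)$ to the value $\Delta$ of its handover out of this phase. By Lemma~\ref{lem:potential}, these phases have total gain at most $90\lambda m$.
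\end{itemize}

Now number the phases in breadth-first order of their tree, and reveal their random choices in this order. Each phase creates finitely many others, so every phase receives a number. The choices of the first $j-1$ phases determine whether there is a $j$th phase and the data it starts with. Let $M_j$ and $Z_j$ be its weight and gain, or $0$ if it does not exist. By Lemma~\ref{lem:gain} we can apply Lemma~\ref{lem:conc} with $N=4m$, $c=1/80$, and $\Gamma=100\lambda m$.
\end{proof}

\paragraph{Maintaining the Trees.}
Each phase stores its own copy of $G_t[U]$ and of the blocks in $U$. Each node and edge has a list of pointers to its copies in running phases. A change of the input therefore reaches the affected phases in constant time per copy. For each tree we store the number of tight edges entering each block, a list of the unsupported blocks, and the weight tested in Rule~2.

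Since $\deg(U)\le M$, setting up a phase takes time $O(M)$. This covers contracting the blocks, choosing the center, two breadth-first searches with lengths in $\{0,1\}$, and computing the radii. Deleting or marking an edge changes $O(1)$ counters, for a total of $O(M)$. For a split we scan the edges of the listed part. The value of $\deg$ on the block of a node at least halves whenever the node is listed, so the splits take time $O(M\log(2M))$ in the phase. Raising a block $A$ takes time $O(\deg(A))$. So does deactivating it, which happens at most once per node and tree.

\paragraph{Finding Tail Cuts.}
For each label we keep a list of the nodes of $X$ with that label and their total true weight. We also keep the numbers $a_i$. By Lemma~\ref{lem:tail} these arrays have length $O(h\log(2M))$, so they can be initialized and tested in time $O(hM)$.

Raising a block from $i-1$ to $i$ changes at most the number $a_i$, which grows. No tail cut was available before the raise, so only the index $i$ has to be tested afterwards.

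The numbers $a_i$ also change when a tail cut is performed, and when an edge incident to $X$ is marked. In these cases we recompute and test all of them in time $O(h\lambda)$. A tail cut leaves $r$ in $X$ and so properly splits a cluster. Hence there are fewer than $n$ tail cuts in all phases together. Marking an edge causes a recomputation only in the phases that currently manage its two endpoints. All recomputations therefore take time $O(mh\lambda)$.

\paragraph{Probing and Reporting.}
Before the probes we discard the trees. In time $O(M)$ we build the contracted graph with the weights of its blocks and draw the $M$ triples. A probe grows its ball layer by layer. It adds the stored weight of a block to a running total before scanning the edges of that block, and it stops if the total exceeds $\min\{b,\frac34M\}$. All boundary edges of a ball are incident to its last layer, so the sparsity test needs one more scan of that layer. Since $\deg\le\nu$, the probe takes time $O(b)$. The probes of a phase thus take time $O(M\log(2M))$.

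We store each cluster as a doubly linked list together with its value of $\deg$, and each node stores an identifier of its cluster. Cutting off $Y$ then takes time $O(\deg(Y))$, apart from the recomputation counted above. This includes updating the identifiers, reporting the new edges of $F'$, and listing the part of the split with smaller $\deg$. If $Y=X$, no split is reported. These costs sum to $O(M)$ per phase.

\paragraph{Total Running Time.}
Let $S$ be the total weight of all phases. By Lemmas~\ref{lem:raises} and~\ref{lem:potential}, all raises take time $O(hS+h\lambda m)$. The other operations take time $O((h+\lambda)S+h\lambda m)$. We have $h,\lambda=O(\log n)$. By Lemma~\ref{lem:total}, the total time is $O(m\log n\,(\log n+x))$ with probability at least $1-e^{-x}$. Together with Lemmas~\ref{lem:decomp} and~\ref{lem:size}, this proves Proposition~\ref{prop:halving}.

\section{Reachability via a Hierarchy of Decompositions}\label{sec:hierarchy}

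We now stack copies of the data structure until no marked edge is left, as in~\cite{BPW19}.

\subsection{Algorithm Description}

Let $L=\lfloor\log m\rfloor+1$. In the decomposition $\mathcal D_0$, every block is a single node and every edge is marked. It is a decremental decomposition of size $m$. For $i=0,\dots,L-1$ we run the data structure of Proposition~\ref{prop:halving} with $W=2^i$ and fresh random choices. It reads $\mathcal D_i$ and reports a decremental decomposition $\mathcal D_{i+1}$ of size at most $m/2^{i+1}$. The initialization and each deletion are processed by the levels in increasing order. To answer a query for two nodes, we compare the identifiers of their blocks in $\mathcal D_L$.

\begin{lemma}\label{lem:top}
At every time $t$, the blocks of $\mathcal D_L$ are the strongly connected components of $G_t$.
\end{lemma}

\begin{proof}
The size of $\mathcal D_L$ is at most $m/2^L<1$, so it marks no edge. By (D2), no closed walk of $G_t$ meets two of its blocks. Thus each component lies in a block. By (D1), each block lies in a component.
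\end{proof}

\subsection{Running Time Analysis}

Fix the sequence of deletions. The input $\mathcal D_i$ of level $i$ depends only on this sequence and on the random choices of the lower levels. After conditioning on those choices, Proposition~\ref{prop:halving} applies to level $i$. Integrating its tail bound shows that the level takes expected time $O(m\log^2n)$. The $L=O(\log n)$ levels together take expected time $O(m\log^3n)$. For any constant $a>0$, we can choose $x=a\ln n+\ln L$ and take a union bound over the levels. The total time is then $O(m\log^3n)$ with probability at least $1-n^{-a}$.

By Lemma~\ref{lem:top}, the answers depend only on the current graph. If an adversary chooses its deletions based on earlier answers, its sequence is therefore still independent of our random choices, and the same bounds hold.

\subsection{Decremental Single-Source Reachability}

We use the standard reduction to strongly connected components. Edges entering the source $s$ do not affect which nodes it reaches, so we remove them and ignore their deletions. We then add an edge $(v,s)$ for every $v\ne s$ and never delete it. The new graph has $O(m)$ edges, and the component of $s$ consists of exactly the nodes that $s$ reaches in $G_t$. This completes the proof of our main result.

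\begin{theorem}\label{thm:main}
The strongly connected components of a directed graph, and the set of nodes reachable from a fixed source, can be maintained under edge deletions by randomized algorithms that answer every query correctly in constant worst-case time. Their total update time is $O(m\log^3n)$ in expectation. For every constant $a>0$, it is also $O(m\log^3n)$ with probability at least $1-n^{-a}$. These bounds hold even if the deletions depend on the answers to earlier queries.
\end{theorem}

\end{document}
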